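\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Uni}{\operatorname{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[On the norm of the Kudla-Millson lift]{On the $L^2$-norm of the
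Kudla-Millson lift: a proof without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an even unimodular lattice of signature $(p,q)$, Bruinier and Funke
expressed the $L^2$-norm of the Kudla-Millson lift of a Hecke eigenform
by a value of its standard $L$-function. We derive their formula, for all
the coefficient systems they consider, from the Siegel-Weil formula in
genus one. The proof consists in lifting back to $\SL_2$ and reading off
the Fourier coefficients. It gives the constant in closed form.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BF}, Bruinier and Funke computed the $L^2$-norm of the
Kudla-Millson lift for even unimodular lattices. They concluded that the
lift is injective in most cases, which in signature $(p,2)$ yields a
converse theorem for Borcherds products. The purpose of this note is to
give a simpler proof of their norm formula.

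We first recall the statement. Let $L$ be an even unimodular lattice of
signature $(p,q)$, $p\geq1$, with quadratic form $Q(x)=(x,x)/2$. Put
$V=L\otimes\Q$, $H=\Orth(V)$ and $m=p+q$. Then $8\mid p-q$, and the Witt
index of $V$ is $r=\min(p,q)$. We assume throughout that $m>3+r$, which
for these lattices is equivalent to $m\geq8$. We fix an integer
$\ell\geq0$ and put
\[
k=q+\ell,\qquad \kappa=m/2+\ell=(p-q)/2+k .
\]
Let $S_\kappa$ be the space of cusp forms of weight $\kappa$ for
$\Gamma(1)=\SL_2(\Z)$. It is zero if $k$ is odd, so we take $k$ even. We
write $\tau=u+iv$ and $e(\tau)=e^{2\pi i\tau}$, and we use the Petersson
product
\[
\langle f,g\rangle=\int_{\Gamma(1)\bs\mathbb{H}}
f(\tau)\overline{g(\tau)}\,v^{\kappa-2}\,du\,dv .
\]
The standard $L$-function of a Hecke eigenform $f=\sum c(n)e(n\tau)$ with
$c(1)=1$ is
\begin{equation}\label{Df}
D_f(s)=\zeta(2s)\sum_{j\geq1}c(j^2)\,j^{-s-\kappa+1}.
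\end{equation}

Let $D$ be the space of oriented negative $q$-planes in $V(\R)$, let
$K_f\subset H(\A_f)$ be the stabilizer of $\hat L=L\otimes\hat\Z$, and
consider the orbifold
\[
X=H(\Q)\bs\big(D\times H(\A_f)\big)/K_f .
\]
For $q>0$ this is $\Orth(L)\bs D$, as $L$ is alone in its genus. The
Schwartz form $\varphi_{q,\ell}$ of Kudla-Millson \cite{KM} ($\ell=0$) and
Funke-Millson \cite{FM}, recalled in Section~\ref{sect:real}, has a theta
series of weight $\kappa$, given on the component of $L$ by
\[
\theta(\tau,z,\varphi_{q,\ell})=v^{-\ell/2}\sum_{x\in L}
\varphi_{q,\ell}(\sqrt v\,x,z)\,e(uQ(x)).
\]
The lift of $f\in S_\kappa$ is
$\Lambda(f)=\langle f,\theta(\cdot,z,\varphi_{q,\ell})\rangle$. It is a
$q$-form on $X$ with coefficients in $\Sym^\ell(V)$, and
$\|\Lambda(f)\|_2^2=\int_X\Lambda(f)\wedge\ast\overline{\Lambda(f)}$.

\begin{theorem}[{\cite[Theorems 1.1 and 4.10]{BF}}]\label{intromain}
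Let $f\in S_\kappa$ be a Hecke eigenform. Then $\Lambda(f)$ is square
integrable, and
\[
\frac{1}{\vol(X)}\cdot\frac{\|\Lambda(f)\|_2^2}{\langle f,f\rangle}
=C\cdot\frac{D_f(m/2-1)}{\zeta(m/2)\,\zeta(m-2)},
\]
where
\begin{equation}\label{C}
C=2^{3-\kappa}(2\pi)^{1-k}\,\frac{\Gamma(m+\ell-2)}{\Gamma(p-1)}.
\end{equation}
In particular, $C=0$ exactly when $p=1$.
\end{theorem}

The left hand side is a mean value, so it does not change if $X$ is
replaced by $\Gamma\bs D$ with $\Gamma\subset\Orth(L)$ of finite index
($q>0$). We compare \eqref{C} with the constant of \cite{BF} in
Remark~\ref{rem:constant}.

\begin{corollary}\label{introcor}
The lift $\Lambda$ is injective on $S_\kappa$ if $p>1$, and it is zero if
$p=1$.
\end{corollary}

The proof in \cite{BF} follows Rallis \cite{Ra}; see also \cite{Li}. It
combines the Siegel-Weil formula in genus two, a decomposition of the
doubled Schwartz function under $\Uni(2)$ in the Fock model, results of
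Kudla and Rallis on degenerate principal series \cite{KR}, and
B\"ocherer's formula for the pullback of a Siegel Eisenstein series
\cite{Boe}. Stein \cite{St} carried the doubling method over to certain
lattices of higher level. Injectivity can also be proved by means of
Fourier expansions \cite{Br,MZ,LZZ} or of cycle integrals \cite{Me,Ya},
but these arguments do not compute the norm.

We need none of the four ingredients just listed. Instead we show that the
adjoint lift sends $\Lambda(f)$ to a multiple of $f$. The Fourier
coefficients of non-zero index of an adjoint lift are given by periods
over stabilizers of vectors $x\in L$. The Siegel-Weil formula for
$x^\perp$ and one unfolding evaluate the period of $\Lambda(f)$, and
Hecke's multiplication rule identifies the result with a coefficient of
$f$. The constant term, which would involve the isotropic vectors, is then
forced to vanish by modularity. At the real place there remain a Gamma
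integral and a Gaussian integral. Apart from textbook facts, we quote only
Weil's theorem in genus one, in the range of absolute convergence, and his
convergence criterion \cite{We}.

The closest earlier work is that of Metzler \cite{Me}, who expressed cycle
integrals of the lift in signature $(p,2)$ by $L$-series of symmetric
square type; Yao \cite{Ya} did the same for unitary groups.
Proposition~\ref{period} is a version of that computation. The unfolding
in it goes back to Shimura \cite{Sh}, and such periods of theta lifts are
studied in general by Gan and Wan \cite{GW}. The relation between periods
and the Fourier coefficients of the adjoint lift is classical, see
\cite{Od} and \cite[\S2.1]{Wa}. Composing a lift with its adjoint is also
a known device; for $\Uni(2,1)$ compare \cite{MS} and \cite[\S3]{Iu}.
Kernels like the function $\psi$ of Section~\ref{sect:real} occur in
\cite{Od,RS}, and the components of $\varphi_{q,\ell}$ were written in
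terms of Borcherds' Schwartz functions \cite{Bo} in \cite{MZ}. Our
contribution is to observe that the period formula, taken for all
translates of the stabilizer, already gives the exact norm in every
signature.

\section{Theta integrals in genus one}\label{sect:SW}

Let $U$ be a non-degenerate rational quadratic space, and let $e_\A$ be
the character of $\A/\Q$ which equals $e$ on $\R$. Whatever the parity of
$\dim U$, the group $\SL_2(\Q)$ acts on $\calS(U(\A))$ by the Weil
representation $\omega$. It is given on generators by
\[
\omega\kzxz{1}{b}{0}{1}\Phi(y)=e_\A(bQ(y))\Phi(y),\qquad
\omega\kzxz{0}{-1}{1}{0}\Phi(y)=\int_{U(\A)}\Phi(x)e_\A(-(x,y))\,dx,
\]
with $dx$ self-dual, and it commutes with $\Orth(U)(\A)$. For an
orthogonal group $G$, we give $[G]=G(\Q)\bs G(\A)$ its invariant
probability measure. Let $\Gamma_\infty$ be the group of all upper
triangular matrices in $\Gamma(1)$.

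\begin{theorem}[{Siegel, Weil \cite[Th\'eor\`eme 5]{We}}]\label{SW}
Suppose that $\dim U>4$.
\begin{itemize}
\item[(i)] For $\Phi\in\calS(U(\A))$ we have, with absolute convergence on
both sides,
\[
\int_{[\Orth(U)]}\sum_{y\in U}\Phi(h^{-1}y)\,dh
=\sum_{\gamma\in\Gamma_\infty\bs\Gamma(1)}(\omega(\gamma)\Phi)(0).
\]
\item[(ii)] For $n\neq0$, the positive measure on $U(\A)$ defined by the
terms with $Q(y)=n$ on the left is the product over all places of the
measures $|dy/dQ|$ on the quadric $Q=n$.
\end{itemize}
\end{theorem}

We also use Weil's convergence criterion \cite[Proposition 8]{We}: since
$m>3+r$,
\begin{equation}\label{crit}
\int_{[H]}\Big(\sum_{x\in V}|\Phi(h^{-1}x)|\Big)^2dh<\infty
\qquad\text{for all }\Phi\in\calS(V(\A)).
\end{equation}

We draw one consequence from each part of Theorem~\ref{SW}.

\begin{corollary}\label{relative}
Let $x\in V$ with $Q(x)\neq0$, and let $H_x$ be its stabilizer. For
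$\Phi\in\calS(V(\A))$ we have
\[
\int_{[H_x]}\sum_{y\in V}\Phi(h^{-1}y)\,dh
=\sum_{\gamma\in\Gamma_\infty\bs\Gamma(1)}\ \sum_{t\in\Q}
(\omega(\gamma)\Phi)(tx).
\]
\end{corollary}

\begin{proof}
Put $U=x^\perp$, so that $H_x=\Orth(U)$ and $\dim U\geq7$. Define
$\Phi'\in\calS(U(\A))$ by $\Phi'(y)=\sum_{t\in\Q}\Phi(tx+y)$. The map
$\Phi\mapsto\Phi'$ commutes with $\kzxz{1}{b}{0}{1}$ because $e_\A$ is
trivial on $\Q$, and with $\kzxz{0}{-1}{1}{0}$ by Poisson summation on
$\Q x$. Now apply Theorem~\ref{SW}(i) to $\Phi'$.
\end{proof}

For $h=(h_\infty,h_f)\in H(\A)$, let $L_h=V\cap h_f\hat L$, and let
$L_h(n)$ be the set of primitive $x\in L_h$ with $Q(x)=n$. We write
$\nu_n=|dx/dQ|$ for the measure on the real quadric $Q=n$, and we denote
primes by $\varpi$.

\begin{corollary}\label{mean}
Let $n$ be a positive integer, and let $\phi$ be a continuous integrable
function on the quadric $Q=n$ in $V(\R)$. Then
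\[
\int_{[H]}\sum_{x\in L_h(n)}\phi(h_\infty^{-1}x)\,dh
=\frac{\delta(n)}{\zeta(m/2)}\int\phi\,d\nu_n,
\qquad \delta(n)=\prod_{\varpi\mid n}\big(1+\varpi^{1-m/2}\big).
\]
\end{corollary}

\begin{proof}
Modulo any prime $\varpi$, the form $Q$ on $L$ is equivalent to
$\sum_{i=1}^{m/2}x_iy_i$. So the number of non-zero solutions of
$Q(x)\equiv n$ is $\varpi^{m-1}(1-\varpi^{-m/2})$ if $\varpi\nmid n$, and
$1+\varpi^{1-m/2}$ times this if $\varpi\mid n$. All of them are smooth
points. Hence the primitive vectors of the quadric in $L\otimes\Z_\varpi$
have measure $\varpi^{1-m}$ times this number, and Theorem~\ref{SW}(ii)
gives the claim.
\end{proof}

\section{Schwartz functions at the real place}\label{sect:real}

We write $V(\R)=\R^p\oplus\R^q$ with $2Q(x)=|x_+|^2-|x_-|^2$, and take
$z_0=\R^q$ as base point of $D$. As in \cite{BF}, the metric on $D$ is
such that the standard basis $\omega_{\alpha\mu}$ of
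$T^*_{z_0}D=\R^p\otimes\R^q$ is orthonormal, and the inner product on
$\Sym^\ell$ satisfies $(y^\ell,y'^\ell)=(y,y')^\ell$. Put
$\calD_\alpha=\frac12\big(x_\alpha-\frac1{2\pi}\partial_\alpha\big)$ for
$1\leq\alpha\leq p$. The form $\varphi_{q,\ell}$ is $H(\R)$-invariant, and
its value at $z_0$ is by definition $\mathbf P(\calD)e^{-\pi|x|^2}$, where
\[
\mathbf P(y)=2^{q/2}\bigwedge_{\mu=1}^q
\Big(\sum_{\alpha=1}^p y_\alpha\omega_{\alpha\mu}\Big)\otimes y^\ell
\qquad(y\in\R^p).
\]
The polynomial $\mathbf P$ takes values in the Euclidean space
$\bigwedge^qT^*_{z_0}D\otimes\Sym^\ell(\R^p)$. Its coordinates $P$ in an
orthonormal basis are real and homogeneous of degree $k$, and
\begin{equation}\label{kernel}
\sum_P P(y)P(y')=2^q\,(y\cdot y')^k .
\end{equation}

We work with one coordinate $P$ at a time, and put
\[
\varphi=P(\calD)e^{-\pi|x|^2},\qquad
\varphi_\tau(x)=v^{-\ell/2}\varphi(\sqrt v\,x)\,e(uQ(x)).
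\]
Let $\partial$ and $\Delta$ be the gradient and the Laplacian of $\R^p$.
The following formulas are standard, cf.\ \cite[\S3]{Bo}.

\begin{lemma}\label{hermite}
We have
\begin{align}
\varphi_\tau(x)&=v^{q/2-k}\,e(\bar\tau Q(x))\,
P(-\partial/4\pi)\,e^{-2\pi v|x_+|^2}\label{first}\\
&=v^{q/2}\,(e^{-\Delta/8\pi v}P)(x_+)\,e(\tau Q(x))\,
e^{-2\pi v|x_-|^2}.\label{second}
\end{align}
The Fourier transform of $\varphi_\tau$ is
$\tau^{-\kappa}\varphi_{-1/\tau}$.
\end{lemma}

\begin{proof}
The operator identity
$\calD=e^{\pi|x_+|^2}\circ(-\partial/4\pi)\circ e^{-\pi|x_+|^2}$ gives
\eqref{first}. For the rest we may assume by linearity that
$P(y)=(4\pi\eta\cdot y)^k/k!$ with $\eta\in\C^p$. By Taylor's formula,
\eqref{first} is then the part of degree $k$ in $\eta$ of
\[
G_{\tau,\eta}(x)=v^{q/2}\cdot
e^{4\pi\eta\cdot x_+-2\pi\eta\cdot\eta/v}\cdot
e^{\pi i\tau|x_+|^2-\pi i\bar\tau|x_-|^2}.
\]
The middle factor equals $e^{-\Delta/8\pi v}e^{4\pi\eta\cdot x_+}$, whence
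\eqref{second}. The Gaussian $G_{\tau,\eta}$ has Fourier transform
$(\tau/i)^{(q-p)/2}G_{-1/\tau,\,\eta/\tau}$. Since $8\mid p-q$, this gives
the last assertion.
\end{proof}

Write $P=P_0+|y|^2P_1$ with $P_0$ harmonic. Recall that on the unit sphere
$S\subset\R^p$, with surface measure $d\xi$, the polynomial $P_0$ is
orthogonal to all polynomials of degree less than $k$. We put
\[
a=p/2+k-1,\qquad w=p+k-2=m+\ell-2,
\]
and
\[
\psi(x)=\frac{\Gamma(a)}{(2\pi)^a}\,\frac{P_0(x_+)}{|x_+|^{2a}},\qquad
C_P=2^{1-q/2}\,\frac{\Gamma(a)}{(2\pi)^a}\int_SP_0(\xi)^2\,d\xi .
\]
The function $\psi$ is even and homogeneous of degree $-w$.

\begin{lemma}\label{integrals}
\begin{itemize}
\item[(i)] If $Q(x)>0$, then
\[
\int_0^\infty\varphi_{iv}(x)\,e^{-2\pi vQ(x)}\,v^{\kappa-2}\,dv=\psi(x).
\]
\item[(ii)] If $n>0$ and $t>0$, then, with absolute convergence,
\[
2\int_{Q=n}\psi(x)\,\varphi_\tau(tx)\,d\nu_n(x)=C_P\,t^\ell\,e(t^2n\tau).
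\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{first}, the integrand is
$v^{p/2-2}P(-\partial/4\pi)e^{-2\pi v|x_+|^2}$. Since
\[
v^{p/2-2}\,\Delta e^{-2\pi v|x_+|^2}
=-8\pi\frac{\partial}{\partial v}\big(v^{p/2}e^{-2\pi v|x_+|^2}\big),
\]
the summand $|y|^2P_1$ contributes the derivative of a function vanishing
at $v=0$ and $v=\infty$, which integrates to zero. By \eqref{second}, the
summand $P_0$ contributes $v^{a-1}P_0(x_+)e^{-2\pi v|x_+|^2}$, which
integrates to $\psi(x)$.

(ii) Write the points of the quadric as $(\rho\xi,x_-)$ with $\xi\in S$,
$x_-\in\R^q$ and $\rho=(2n+|x_-|^2)^{1/2}$. Then
$d\nu_n=\rho^{p-2}\,d\xi\,dx_-$. We insert \eqref{second}. By
orthogonality,
\[
\int_SP_0(\xi)\,(e^{-\Delta/8\pi v}P)(t\rho\xi)\,d\xi
=(t\rho)^k\int_SP_0^2\,d\xi .
\]
The total exponent of $\rho$ is $(p-2)-w+k=0$. So the integral over $x_-$
is just
\[
v^{q/2}\int_{\R^q}e^{-2\pi vt^2|x_-|^2}\,dx_-=2^{-q/2}\,t^{-q}.\qedhere
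\]
\end{proof}

\begin{lemma}\label{constant}
The sum of the $C_P$ over the coordinates $P$ of $\mathbf P$ is the
constant $C$ of \eqref{C}.
\end{lemma}

\begin{proof}
Fix $\xi\in S$, and let $Z_j(y)$ be the harmonic part of $(y\cdot\xi)^j$.
For $j\geq1$ we have
\[
Z_{j+1}=(y\cdot\xi)Z_j-\frac{|y|^2}{p+2j-2}\,(\xi\cdot\partial)Z_j,
\]
because the right hand side is harmonic and congruent to
$(y\cdot\xi)^{j+1}$ modulo $|y|^2$. We evaluate at $y=\xi$, where
$(\xi\cdot\partial)Z_j=jZ_j$ by Euler's identity, and obtain
\[
Z_k(\xi)=\prod_{j=1}^{k-1}\frac{p+j-2}{p+2j-2}
=2^{1-k}\,\frac{\Gamma(w)\,\Gamma(p/2)}{\Gamma(p-1)\,\Gamma(a)}.
\]
(For $k=0$ all three terms equal $1$.) Taking harmonic parts in
\eqref{kernel} gives $\sum_PP_0(\xi)P(\xi)=2^qZ_k(\xi)$. Now integrate
over $S$, using $\int_SP_0P=\int_SP_0^2$ and
$\vol(S)=2\pi^{p/2}/\Gamma(p/2)$.
\end{proof}

\section{The adjoint lift and the $L^2$-norm}\label{sect:norm}

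Let $f=\sum c(n)e(n\tau)\in S_\kappa$ be a Hecke eigenform with $c(1)=1$.
For $n\geq1$ we put
\[
A(n)=\sum_{j\geq1}c(nj^2)\,j^{-w}.
\]
The series converges absolutely, since $c(n)=O(n^{\kappa/2})$ and
$w-\kappa=m/2-2\geq2$. By \eqref{Df},
\begin{equation}\label{A1}
A(1)=D_f(m/2-1)/\zeta(m-2).
\end{equation}

We again fix a coordinate $P$, and let
$\Phi_\tau=\varphi_\tau\otimes1_{\hat L}\in\calS(V(\A))$. Then
\begin{equation}\label{trafo}
\omega(\gamma)\Phi_\tau=\Phi_\tau|_\kappa\gamma
\qquad(\gamma\in\Gamma(1)),
\end{equation}
where the slash operator acts in the variable $\tau$. Indeed, this holds
for $\kzxz{1}{1}{0}{1}$ because $L$ is even, and for $\kzxz{0}{-1}{1}{0}$
by Lemma~\ref{hermite} because $L$ is unimodular. By Poisson summation,
\[
\theta(\tau,h)=\sum_{x\in V}\Phi_\tau(h^{-1}x)
=\sum_{x\in L_h}\varphi_\tau(h_\infty^{-1}x)
\]
therefore has weight $\kappa$. We put
\[
F(h)=F_P(h)=\langle f,\theta(\cdot,h)\rangle .
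\]
The $F_P(h)$ are the coordinates of $\Lambda(f)$ at the point
$(h_\infty z_0,h_f)$ in an orthonormal frame. The measure on $[H]$
projects to the normalized volume of $X$, so that
\begin{equation}\label{coordinates}
\frac{\|\Lambda(f)\|_2^2}{\vol(X)}=\sum_P\int_{[H]}|F_P(h)|^2\,dh .
\end{equation}

We deal with convergence first. Since $|\varphi(x)|\ll e^{-2|x|^2}$, we
have, uniformly for $v\geq v_0>0$,
\[
\sum_{x\in L_h}|\varphi_\tau(h_\infty^{-1}x)|\ll
M_{v_0}(h):=\sum_{x\in L_h}e^{-2v_0|h_\infty^{-1}x|^2}.
\]
Integrating against $|f|v^{\kappa-2}$ over the standard fundamental
domain, we get $|F|\ll M_{1/2}$. The function $M_{v_0}$ lies in $L^2([H])$
by \eqref{crit}, and it is integrable over every translate of $[H_x]$ by
Corollary~\ref{relative}. Hence $\Lambda(f)$ is square integrable.
Moreover, in what follows we may interchange the integrals over $[H]$ and
$[H_x]$ with the theta sum and with the Petersson integral.

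\begin{proposition}\label{period}
Let $h\in H(\A)$ and $x\in L_h(n)$ with $n\neq0$. Then
\[
\int_{[H_x]}F(h'h)\,dh'=
\begin{cases}
2A(n)\,\psi(h_\infty^{-1}x)&\text{if $n>0$},\\
0&\text{if $n<0$}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $y=h_\infty^{-1}x$, and apply Corollary~\ref{relative} to
$\Phi_\tau\circ h^{-1}$. In view of \eqref{trafo} and
$\Q x\cap L_h=\Z x$, it reads
\[
\int_{[H_x]}\theta(\tau,h'h)\,dh'
=\sum_{\gamma\in\Gamma_\infty\bs\Gamma(1)}
\Big(\sum_{j\in\Z}\varphi_\tau(jy)\Big)\Big|_\kappa\gamma .
\]
We pair this with $f$ and unfold. The result is
\[
\int_{[H_x]}F(h'h)\,dh'=\sum_{j\in\Z}\int_0^\infty\!\!\int_0^1
f(\tau)\,\overline{\varphi_\tau(jy)}\,v^{\kappa-2}\,du\,dv .
\]
The right hand side converges absolutely. Indeed, $f$ decays exponentially
as $v\to\infty$. As $v\to0$ we have $f\ll v^{-\kappa/2}$ and
$\sum_j|\varphi_\tau(jy)|\ll v^{-(\ell+1)/2}$, which gives the majorant
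$v^{m/4-5/2}$, and $m\geq8$.

The integral over $u$ picks out the term of index $nj^2$ of $f$. So it
vanishes unless $n>0$ and $j\neq0$. In that case the $j$-th summand is
$c(nj^2)\psi(jy)=c(nj^2)|j|^{-w}\psi(y)$ by Lemma~\ref{integrals}(i).
\end{proof}

\begin{lemma}\label{hecke}
For $N\geq1$ we have
\[
\sum_{\substack{t,n\geq1\\ t^2n=N}}t^\ell\,\delta(n)A(n)=A(1)\,c(N).
\]
\end{lemma}

\begin{proof}
By Hecke's multiplication rule,
\[
A(1)c(N)=\sum_{i\geq1}\ \sum_{d\mid(N,i^2)}
d^{\kappa-1}\,i^{-w}\,c(Ni^2/d^2).
\]
Write $d=t^2b$ with $b$ squarefree. Then $d\mid N$ means that $N=t^2n$
with $b\mid n$, and $d\mid i^2$ means that $i=tbj$ with $j\geq1$. The
summand becomes $t^\ell\,b^{1-m/2}\,c(nj^2)j^{-w}$. The sum over $b$ gives
$\delta(n)$, and the sum over $j$ gives $A(n)$.
\end{proof}

\begin{proposition}\label{inversion}
We have
\[
\int_{[H]}F(h)\,\theta(\tau,h)\,dh=\lambda_P\,f(\tau),
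\qquad\text{where }\ \lambda_P=\frac{C_P\,A(1)}{\zeta(m/2)}.
\]
\end{proposition}

\begin{proof}
Write the left hand side as $g=\sum_{N\in\Z}g_N$, where $g_N$ comes from
the vectors with $Q=N$ in the theta series. For $N\neq0$ we sort these
vectors by their divisibility $t\geq1$ in $L_h$:
\[
g_N=\sum_{t^2n=N}J(t,n),\qquad
J(t,n)=\int_{[H]}F(h)\sum_{x\in L_h(n)}
\varphi_\tau(t\,h_\infty^{-1}x)\,dh .
\]
Let $\phi$ be the function on $V(\A)$ which equals
$\varphi_\tau(tx_\infty)$ if $x_f$ is a primitive vector of $\hat L$, and
which vanishes otherwise. By Witt's theorem, $H(\Q)$ is transitive on the
vectors $x\in V$ with $Q(x)=n$. (There are none only if $q=0$ and $n<0$,
and then $J(t,n)=0$.) Choosing one of them, we get
\[
J(t,n)=\int_{H_x(\Q)\bs H(\A)}F(h)\,\phi(h^{-1}x)\,dh .
\]
The second factor is left invariant under $H_x(\A)$, so we may replace
$F(h)$ by its mean value $\int_{[H_x]}F(h'h)\,dh'$. Wherever
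$\phi(h^{-1}x)\neq0$ we have $x\in L_h(n)$, and Proposition~\ref{period}
applies. Hence $J(t,n)=0$ for $n<0$. For $n>0$ we fold the integral back,
and find by Corollary~\ref{mean} and Lemma~\ref{integrals}(ii) that
\begin{align*}
J(t,n)&=2A(n)\int_{[H]}\sum_{x\in L_h(n)}
\psi(h_\infty^{-1}x)\,\varphi_\tau(t\,h_\infty^{-1}x)\,dh\\
&=\frac{C_P}{\zeta(m/2)}\,t^\ell\,\delta(n)A(n)\,e(N\tau).
\end{align*}
Lemma~\ref{hecke} now shows that $g=\lambda_Pf+g_0$.

The function $g_0$ depends only on $v$. It has weight $\kappa$ because $g$
and $f$ do, so $g_0(v/|\tau|^2)=\tau^\kappa g_0(v)$. For fixed $v$, the
left hand side is an even function of $u$, while $(u+iv)^\kappa$ is not.
Therefore $g_0=0$.
\end{proof}

Theorem~\ref{intromain} is the case $f'=f$ of the following result.

\begin{theorem}\label{main}
Let $f\in S_\kappa$ be a Hecke eigenform, and let $f'\in S_\kappa$ be
arbitrary. Their lifts are square integrable, and
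\[
\frac1{\vol(X)}\int_X\Lambda(f)\wedge\ast\overline{\Lambda(f')}
=C\cdot\frac{D_f(m/2-1)}{\zeta(m/2)\,\zeta(m-2)}\,\langle f,f'\rangle .
\]
\end{theorem}

\begin{proof}
The above proof of square integrability applies to any cusp form. Let
$F'_P$ be the coordinates of $\Lambda(f')$. The Petersson product of the
identity of Proposition~\ref{inversion} with $f'$ is
\[
\int_{[H]}F_P(h)\overline{F'_P(h)}\,dh=\lambda_P\,\langle f,f'\rangle .
\]
Sum over $P$, and use the polarized form of \eqref{coordinates},
Lemma~\ref{constant} and \eqref{A1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor}]
By Theorem~\ref{main}, the lifts of an orthogonal basis of Hecke
eigenforms are orthogonal to each other. We have $D_f(m/2-1)\neq0$, since
the Euler product of $D_f(s)$ converges absolutely at $s=m/2-1\geq3$. So
these lifts are all non-zero if $p>1$, and all zero if $p=1$.
\end{proof}

\begin{remark}\label{rem:constant}
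The following comparison is not needed for the proof. In
\cite[Theorem 4.10]{BF} the constant is written as
$C(s_0)\,\mu(1,\kappa,-\ell/2)$. The second factor is
$(-1)^{\kappa/2}2^{4-m/2}\pi/w$. The first is the value at the origin of a
Schwartz function on $V(\R)^2$, which in our notation is
\[
p^\ell\,2^q\big((\calD\cdot\calD')^2
-(\calD\cdot\calD)(\calD'\cdot\calD')\big)^{k/2}
e^{-\pi|x|^2-\pi|x'|^2}.
\]
This value is $p^\ell2^q(-1)^{k/2}(4\pi)^{-k}$ times the moment of order
$k/2$ of the Gram determinant of two independent standard Gaussian vectors
in $\R^p$. The determinant is a product of independent $\chi^2$-variables
with $p$ and $p-1$ degrees of freedom, so the moment is
$\Gamma(w+1)/\Gamma(p-1)$. Thus
\[
C(s_0)\,\mu(1,\kappa,-\ell/2)=p^\ell\,C,
\]
and the two constants agree for $\ell=0$. The factor $p^\ell$ enters in
\cite[Lemma 3.2]{BF}. It amounts to multiplying the inner product on
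$\Sym^\ell(V)$ by $p^\ell$, and should be omitted for the normalization
$(y^\ell,y'^\ell)=(y,y')^\ell$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Boe} S. B\"ocherer, \emph{\"Uber die Funktionalgleichung
automorpher $L$-Funktionen zur Siegelschen Modulgruppe}, J. Reine Angew.
Math. \textbf{362} (1985), 146--168.

\bibitem{Bo} R. E. Borcherds, \emph{Automorphic forms with singularities
on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Br} J. H. Bruinier, \emph{Borcherds products on $\Orth(2,l)$ and
Chern classes of Heegner divisors}, Lecture Notes in Math. \textbf{1780},
Springer-Verlag (2002).

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On the injectivity of the
Kudla-Millson lift and surjectivity of the Borcherds lift},
arXiv:math/0606178. Numbering refers to the version of June 2006.

\bibitem{FM} J. Funke and J. Millson, \emph{Cycles with local coefficients
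for orthogonal groups and vector-valued Siegel modular forms}, Amer. J.
Math. \textbf{128} (2006), 899--948.

\bibitem{GW} W. T. Gan and X. Wan, \emph{Relative character identities and
theta correspondence}, arXiv:1905.13502.

\bibitem{Iu} F. M. Iudica, \emph{A $p$-adic interpolation of the Cogdell
lift}, arXiv:2601.10077.

\bibitem{KM} S. Kudla and J. Millson, \emph{The theta correspondence and
harmonic forms I}, Math. Ann. \textbf{274} (1986), 353--378.

\bibitem{KR} S. Kudla and S. Rallis, \emph{Degenerate principal series and
invariant distributions}, Israel J. Math. \textbf{69} (1990), 25--45.

\bibitem{Li} J.-S. Li, \emph{Nonvanishing theorems for the cohomology of
certain arithmetic quotients}, J. Reine Angew. Math. \textbf{428} (1992),
177--217.

\bibitem{LZZ} Y. Li, M. Zhang and R. Zuffetti, \emph{An adelic approach to
the Kudla-Millson lifts over totally real number fields},
arXiv:2609.12148.

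\bibitem{Me} I. Metzler, \emph{A new converse theorem for Borcherds
products}, arXiv:2512.20701.

\bibitem{MZ} I. Metzler and R. Zuffetti, \emph{Injectivity of the genus 1
Kudla-Millson lift on locally symmetric spaces}, arXiv:2312.00572.

\bibitem{MS} A. Murase and T. Sugano, \emph{Inner product formula for
Kudla lift}. In: Automorphic forms and zeta functions, World Scientific
(2006), 280--313.

\bibitem{Od} T. Oda, \emph{On modular forms associated with indefinite
quadratic forms of signature $(2,n-2)$}, Math. Ann. \textbf{231} (1977),
97--144.

\bibitem{Ra} S. Rallis, \emph{Injectivity properties of liftings
associated to Weil representations}, Compositio Math. \textbf{52} (1984),
139--169.

\bibitem{RS} S. Rallis and G. Schiffmann, \emph{On a relation between
$\widetilde{\SL}_2$ cusp forms and cusp forms on tube domains associated
to orthogonal groups}, Trans. Amer. Math. Soc. \textbf{263} (1981), 1--58.

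\bibitem{Sh} G. Shimura, \emph{On the holomorphy of certain Dirichlet
series}, Proc. London Math. Soc. \textbf{31} (1975), 79--98.

\bibitem{St} O. Stein, \emph{A converse theorem for Borcherds products and
the injectivity of the Kudla-Millson theta lift}, arXiv:2306.17660.

\bibitem{Wa} P. Walls, \emph{The theta correspondence, periods of
automorphic forms and special values of standard automorphic
$L$-functions}, arXiv:1501.01565.

\bibitem{We} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des
groupes classiques}, Acta Math. \textbf{113} (1965), 1--87.

\bibitem{Ya} H. Yao, \emph{The injectivity of the Kudla-Millson lift on
unitary Shimura varieties}, arXiv:2611.21692.

\end{thebibliography}
\end{document}
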